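\documentclass[12pt,twoside]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{remark}{\vskip6pt\noindent{\it Remark.}}{\vskip6pt}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\del}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\IP}[1]{\langle #1\rangle}
\newcommand{\Cour}[1]{[\![#1]\!]}
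\numberwithin{equation}{section}

\begin{document}

\title{T-duality for arbitrary fibre bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cavalcanti proved that T-dual odd transgressive fibrations have isomorphic twisted complexes and isomorphic Clifford--Courant algebroids. We prove both theorems for arbitrary bundles of closed connected oriented manifolds, and we prove a converse to each. In particular, two bundles with flux are T-dual exactly when their Clifford--Courant algebroids are isomorphic by a map which makes the cohomology algebras of the fibres transverse. For odd transgressive fibrations with $n$ generators we reduce the nondegeneracy condition to the invertibility of an $n\times n$ matrix. We then determine which transgressive fibrations, odd or not and with any flux, have a T-dual after multiplication by a torus. Examples show that the torus cannot be omitted, and that a principal torus bundle can have T-duals without having a transgressive one.
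\end{abstract}
\vskip12pt
\noindent
MSC classification 2020: 55R10, 57R19, 57R22, 53D18.\\
Subject classification: Differential Geometry, Algebraic Topology.

\tableofcontents

\section{Introduction}

T-duality began as an equivalence between string backgrounds with a circle symmetry \cite{Bus87}. Its topological content was isolated by Bouwknegt, Evslin and Mathai \cite{BEM04}: two circle bundles with flux are dual when the flux of each encodes the Chern class of the other. An integral transform then identifies their twisted cohomologies, and also their Courant algebroids of invariant sections \cite{CG11}.

The class of admissible fibres has since been enlarged several times. There are versions for principal torus bundles \cite{BHM04,BRS06}, torus bundles with monodromy \cite{Bar15}, sphere bundles \cite{BEM15,LSW16,CHU24} and rational higher tori \cite{FSS18}. In \cite{Cav25} Cavalcanti treats odd transgressive fibrations, whose fibres have the cohomology of a product of odd spheres, generated by forms with basic differentials. These forms span a subcomplex of finite rank over the base. His main results, Theorems 3.6 and 3.11 of that paper, say that T-duality induces isomorphisms of these subcomplexes and of the Clifford--Courant algebroids built from them. Even the statements depend on the transgressive generators.

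Here we show that no hypothesis on the cohomology of the fibres or on the monodromy is needed. Any bundle of closed connected oriented manifolds has a finite model, which replaces the transgressive subcomplex. T-duality induces isomorphisms of finite models and of Clifford--Courant algebroids (Theorems \ref{theo:iso1} and \ref{theo:iso2}). Moreover, these isomorphisms characterise the relation. Two bundles are T-dual if and only if their fluxes are cohomologous on the fibre product and their finite models are isomorphic, with the appropriate parity (Theorem \ref{theo:converse}). Equivalently, there is a transverse isomorphism between their algebroids, and every such isomorphism comes from a T-duality kernel (Theorem \ref{theo:iso2}). The idea of representing every map by a kernel is borrowed from Orlov's theorem on derived equivalences \cite{Orl97}. For three-form fluxes, the passage between maps of spinors and relations of Courant algebroids is studied in \cite{DMS26}.

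We then return to transgressive fibrations. In the odd case the nondegeneracy condition of \cite{Cav25} concerns a $2^n\times 2^n$ matrix, and we show that an $n\times n$ matrix defines the same relation (Theorem \ref{theo:matrix}). The T-duals of frame bundles in \cite{Cav25} are constructed for fluxes with one leg along the fibres. Using the converse theorem we obtain a necessary and sufficient condition for any transgressive fibration, with any flux, to have a T-dual after multiplication by a torus (Theorem \ref{theo:existence}). We finish with examples. One of them is a principal $T^3$-bundle over $S^2\times S^2$ which has a T-dual but no transgressive T-dual, so the larger class of bundles is needed even for Abelian symmetries.

All results concern de Rham cohomology and, as in \cite{Cav25}, kernels may have mixed degree. We do not obtain a general existence criterion without the torus factor, or for bundles that are not transgressive.

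\section{Finite models of fibre bundles}

This section constructs the objects that T-duality will identify. Manifolds are smooth, cohomology has real coefficients, and base manifolds are connected and of positive dimension. The fibres of a fibre bundle are always closed, connected and coherently oriented. We often omit pull-backs from the notation.

\begin{definition}
A \emph{pair} $(E,H)$ over $M$ is a fibre bundle $\pi\colon E\to M$ with a closed odd form $H$ on $E$, the \emph{flux}, whose components have degree at least three and whose restriction to the fibres is exact. We write $d^H=d+H\wedge$.
\end{definition}

Exactness on the fibres is no loss of generality, since it is forced by the first condition in Definition \ref{def:T} below.

By a \emph{module} over $M$ we mean a $\Z_2$-graded differential module over $\Omega(M)$. \emph{Linear} means graded $\Omega(M)$-linear, and $[\cdot,\cdot]$ is the graded commutator. A \emph{morphism} is an even linear chain map. Homotopies are required to be linear, and $\simeq$ denotes homotopy equivalence. The module $\cM[j]$ is $\cM$ with the same operators and with parity shifted by $j$.

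\begin{definition}
A \emph{finite model} is a module $(\Omega(M;\cH),D)$, where $\cH$ is a $\Z_2$-graded vector bundle of finite rank and $D$ strictly increases the \emph{basic degree}, that is, the degree of forms on $M$.
\end{definition}

Thus $D=\nabla+D_2+D_3+\cdots$, where $\nabla$ is a flat connection. A linear map $\phi$ between finite models is a form on $M$ with values in homomorphisms. We write $\phi_0$ for its component of basic degree zero.

\begin{lemma}\label{lem:rigid}
A morphism $\phi$ of finite models is an isomorphism if $\phi_0$ is invertible at one point. Every homotopy equivalence between finite models is an isomorphism.
\end{lemma}
\begin{proof}
The equation $\hat D\phi=\phi D$ shows, in basic degree one, that $\phi_0$ is parallel. So $\phi_0$ is invertible everywhere, and $\phi_0^{-1}\phi$ is unipotent. For the second claim, a null-homotopic map $[D,s]$ strictly increases the basic degree, so homotopic morphisms have the same $\phi_0$.
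\end{proof}

The next construction is standard in the theory of flat superconnections; compare \cite{BL95,Goe03,Mic26}. We include it because we need the twisted version, with linear maps and homotopies.

\begin{lemma}\label{lem:model}
Every pair has a finite model $\cM=\cM(E,H)$, with $\cH_x=H^\bullet(E_x,d^H)$, and morphisms
\[R\colon \cM\to(\Omega(E),d^H),\qquad Q\colon(\Omega(E),d^H)\to\cM\]
such that $QR=\Id$ and $RQ$ is homotopic to $\Id$. For $\sigma\in\Gamma(\cH)$ the form $R\sigma|_{E_x}$ represents $\sigma(x)$. If $\varphi|_{E_x}$ is $d^H$-closed, its class is $(Q\varphi)_0(x)$. The model is unique up to isomorphism and commutes with pull-back.
\end{lemma}
\begin{proof}
Choose a horizontal distribution and metrics on the fibres. Then $\Omega(E)$ consists of forms on $M$ with values in forms on the fibres, and $d^H=\delta+\nu$. Here $\delta$ is the twisted differential of the fibres, which is linear, while $\nu$ increases the basic degree and satisfies $[\nu,\alpha]=d\alpha$ for $\alpha\in\Omega(M)$.

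If $H|_{E_x}=dB$, multiplication by $e^{-B}$ identifies $H^\bullet(E_x)$ with $H^\bullet(E_x,d^H)$. So the kernels of the elliptic operators $(\delta+\delta^*)^2$ have constant dimension. They therefore form a smooth vector bundle $\cH$, and the Green operators form a smooth family \cite[Chapter 9]{BGV92}. Let $i$ be the inclusion of harmonic forms, $q$ the harmonic projection and $h$ the composite of $\delta^*$ with the Green operator, all extended linearly. Then
\[qi=\Id,\qquad \Id-iq=[\delta,h],\qquad h^2=0,\quad hi=0,\quad qh=0.\]
Since $h\nu$ is nilpotent, we can define
\[R=(1+h\nu)^{-1}i,\qquad Q=q(1+\nu h)^{-1},\qquad h'=(1+h\nu)^{-1}h,\qquad D=q\nu R.\]
The homological perturbation lemma \cite{Cra04} states that $D^2=0$, that $R$ and $Q$ are chain maps, that $QR=\Id$ and that $\Id-RQ=[d^H,h']$.

Expand the four series and commute $\alpha\in\Omega(M)$ through them. Each $\nu$ contributes a term in which it is replaced by $d\alpha$. Such a term contains $h^2$, $hi$ or $qh$, and so vanishes, unless it comes from $q\nu i$. Hence $R$, $Q$ and $h'$ are linear and $[D,\alpha]=d\alpha$. The statements about fibres hold because $R=i$ and $Q=q$ in basic degree zero. Uniqueness follows from Lemma \ref{lem:rigid}. Finally, all the operators commute with pull-back if the distribution and the metrics are pulled back as well.
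\end{proof}

\begin{example}\label{ex:models}
Let $\cN$ be a finite model contained in $(\Omega(E),d^H)$ whose vector bundle maps isomorphically onto $H^\bullet(E_x,d^H)$ at some point $x$. By Lemma \ref{lem:rigid}, $Q|_\cN$ is an isomorphism. So the inclusion of $\cN$ is a homotopy equivalence with a left inverse. We will use two cases.

The first is the Leray--Hirsch situation: $H=0$, there are closed homogeneous forms $e_\alpha$ restricting to a basis of $H^\bullet(E_x)$, and $\cN=\Omega(M)\otimes\IP{e_\alpha}$.

For the second, recall from \cite{Cav25} that $E$ is \emph{transgressive} if the algebra $H^\bullet(E_x)$ is generated by restrictions of homogeneous forms whose differentials are pulled back from $M$. It is \emph{odd transgressive} if $H^\bullet(E_x)$ is the exterior algebra on a set $\Psi=\{\psi_1,\dots,\psi_n\}$ of such forms of odd degree. Put
\[\Omega_\Psi=\Omega(M)[\psi_1,\dots,\psi_n]=\Omega(M)\otimes\wedge\IP{\Psi}.\]
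The case $H=0$ shows that $\Omega_\Psi$ computes $H^\bullet(E)$, so after adding an exact form we may, and always will, take $H\in\Omega_\Psi$. Exactness on the fibres means that $H$ has no component of basic degree zero. Thus Cavalcanti's transgressive subcomplex $(\Omega_\Psi,d^H)$ is the finite model of $(E,H)$.
\end{example}

\section{T-duality for fibre bundles}

\subsection{Definition of T-duality}

Let $(E,H)$ and $(\hat E,\hat H)$ be pairs over $M$ with finite models $\cM$ and $\hat\cM$. Let $Z$ and $\hat Z$ be their fibres over a point $x$, and let $r=\dim Z$. Write $p$ and $\hat p$ for the projections of $E\times_M\hat E$. We integrate over fibres with the convention that $\hat p_*$ commutes with $d$ and with left multiplication by forms on $\hat E$.

A form $K$ on $E\times_M\hat E$ of parity $|K|$ defines a linear map of the same parity,
\[\tau_K\colon\Omega(E)[r]\to\Omega(\hat E),\qquad \tau_K\varphi=\hat p_*(K\wedge p^*\varphi).\]
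For $\alpha\in\Omega(M)$ we have, by the Leibniz rule,
\begin{equation}\label{eq:kernel}
\tau_{\alpha K}=\alpha\,\tau_K,\qquad d^{\hat H}\tau_K-(-1)^{|K|}\tau_K\,d^H=\tau_{d^{\hat H-H}K}.
\end{equation}
If $F$ is even, then $e^F$ is $d^{\hat H-H}$-closed precisely when $dF=H-\hat H$.

\begin{definition}\label{def:T}
The pair $(E,H)$ is \emph{T-dual} to $(\hat E,\hat H)$ if there is an even form $F$ on $E\times_M\hat E$, called a \emph{T-duality kernel}, such that
\begin{enumerate}
\item (gerbe trivialization) $dF=p^*H-\hat p^*\hat H$;
\item (nondegeneracy) over some point $x$, the map $H^\bullet(Z,d^H)\to H^\bullet(\hat Z,d^{\hat H})$ induced by $\tau_{e^F}$ is bijective.
\end{enumerate}
\end{definition}

To make the second condition explicit, choose even primitives $B$ of $H|_Z$ and $\hat B$ of $\hat H|_{\hat Z}$, and use them to identify the twisted and ordinary cohomologies of the fibres. If $K$ is $d^{\hat H-H}$-closed on $Z\times\hat Z$, then $\tau_K$ induces the map
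\begin{equation}\label{eq:fibre}
a\longmapsto\int_Z k\,a,\qquad\text{where } k=[e^{\hat B-B}K]\in H^\bullet(Z\times\hat Z).
\end{equation}
For $K=e^F$ we have $k=e^f$ with $f=[F-B+\hat B]$. So nondegeneracy says that $e^f$ is a nondegenerate element of $H^\bullet(Z)\otimes H^\bullet(\hat Z)$.

The relation is unchanged if we add exact forms to the fluxes, or add the same flux from $M$ to both. For odd transgressive fibrations, $F$ can be moved into $\Omega_{\Psi\cup\hat\Psi}$ by adding an exact form, and then $f=F_0(x)$. We therefore recover \cite[Definition 3.2]{Cav25}, and see that it is independent of all choices of generators.

\subsection{Isomorphism of twisted cohomology and its converse}

Put $\Phi(K)=\hat Q\,\tau_K R\colon\cM[r]\to\hat\cM$. If $K$ is $d^{\hat H-H}$-closed on $Z\times\hat Z$, then $\Phi(K)_0(x)$ is the map \eqref{eq:fibre}, by Lemma \ref{lem:model}.

\begin{theorem}\label{theo:iso1}
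If $F$ is a T-duality kernel, then $\Phi(e^F)\colon\cM[r]\to\hat\cM$ is an isomorphism and
\[\tau_{e^F}\colon(\Omega(E),d^H)[r]\to(\Omega(\hat E),d^{\hat H})\]
is a homotopy equivalence of modules. In particular $H^\bullet(E,d^H)\cong H^{\bullet+r}(\hat E,d^{\hat H})$.
\end{theorem}
\begin{proof}
By \eqref{eq:kernel}, $\Phi(e^F)$ is a morphism. By nondegeneracy and Lemma \ref{lem:rigid} it is an isomorphism. Finally, $\tau_{e^F}$ is homotopic to $\hat R\,\Phi(e^F)Q$.
\end{proof}

It follows that nondegeneracy holds over every point, so T-duality is preserved by pull-back. For the converse we first show that all morphisms are integral transforms.

\begin{lemma}\label{lem:kernels}
Every morphism $\cM[r]\to\hat\cM$ equals $\Phi(K)$ for some even $d^{\hat H-H}$-closed form $K$. The same holds for morphisms $\cM[r]\to\hat\cM\otimes\ell$, where $\ell$ is a flat real line bundle on $M$ and $K$ has values in $\ell$.
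\end{lemma}
\begin{proof}
The linear maps $\cM[r]\to\hat\cM$ form a finite model with vector bundle $\Hom(\cH[r],\hat\cH)$. Its even cocycles are the morphisms. By \eqref{eq:kernel}, $\Phi$ is a morphism from $(\Omega(E\times_M\hat E),d^{\hat H-H})$ to this model. Precompose $\Phi$ with the map $R$ of the pair $(E\times_M\hat E,\hat H-H)$. The result is a morphism of finite models, whose component of basic degree zero at $x$ is
\[H^\bullet(Z\times\hat Z)\to\Hom(H^\bullet(Z),H^\bullet(\hat Z)),\qquad k\mapsto\Big(a\mapsto\int_Zk\,a\Big).\]
This is bijective by the K\"unneth theorem and Poincar\'e duality. By Lemma \ref{lem:rigid} the morphism is an isomorphism, so it is onto on even cocycles. It remains an isomorphism after tensoring with $\ell$.
\end{proof}

\begin{theorem}\label{theo:converse}
For any two pairs over $M$ the following are equivalent.
\begin{enumerate}
\item $(E,H)$ is T-dual to $(\hat E,\hat H)$.
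\item The form $p^*H-\hat p^*\hat H$ is exact and $(\Omega(E),d^H)[r]\simeq(\Omega(\hat E),d^{\hat H})$ as modules over $M$.
\item The form $p^*H-\hat p^*\hat H$ is exact and $\cM[r]\cong\hat\cM$.
\end{enumerate}
\end{theorem}

In (2) and (3) the equivalence of modules is arbitrary. It need not be related to any primitive of $p^*H-\hat p^*\hat H$.

\begin{proof}
Theorem \ref{theo:iso1} gives (1)$\Rightarrow$(2), and Lemmas \ref{lem:rigid} and \ref{lem:model} give (2)$\Rightarrow$(3).

Assume (3). Write the isomorphism as $\Phi(K)$ using Lemma \ref{lem:kernels}, and choose an even $F'$ with $dF'=H-\hat H$. The forms
\[K_t=K+te^{F'}\]
are even and $d^{\hat H-H}$-closed. The fluxes have no component of degree one, so the degree zero component $\kappa_t$ of $K_t$ is constant. For small $t\neq0$ this constant is nonzero and $\Phi(K_t)_0(x)$ is invertible. For such $t$ the form $K_t/\kappa_t-1$ is nilpotent, so $F=\log(K_t/\kappa_t)$ is a well defined even form. Since $e^F$ is $d^{\hat H-H}$-closed we have $dF=H-\hat H$, and $F$ is nondegenerate by the choice of $t$.
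\end{proof}

\begin{corollary}
T-duality is a symmetric relation between pairs whose fibre dimensions have the same parity.
\end{corollary}
\begin{proof}
Invert the isomorphism in (3).
\end{proof}

\begin{remark}
The kernel of the reverse duality cannot always be taken to be $-F$. On trivial $T^2$-bundles with zero flux, $F=-\log(1+\psi_1\hat\psi_1+\psi_2\hat\psi_2)$ is nondegenerate and $-F$ is not. Also, exactness cannot be dropped from (2) or (3): take both pairs to be $(M\times T^2,c\wedge\psi_1)$ with $0\neq[c]\in H^2(M)$.
\end{remark}

\subsection{Clifford--Courant algebroids}

Given a pair, put $S=\wedge^\bullet T^*M\otimes\cH$, so that $\cM=\Gamma(S)$, and let
\[C=TM\oplus(\wedge^\bullet T^*M\otimes\End\cH)^{od}\subset\End S,\]
where vectors act by contraction. The sections of $C$ are exactly the odd operators $v$ on $\cM$ for which there is a vector field $X$ with $[v,\alpha]=\iota_X\alpha$ for all $\alpha\in\Omega(M)$. If $v$ and $w$ correspond to $X$ and $X'$, the Jacobi identity gives
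\[[[[v,D],w],\alpha]=[[\iota_X,d],\iota_{X'}]\alpha=\iota_{[X,X']}\alpha.\]
Hence $\Gamma(C)$ is closed under the derived bracket $\Cour{v,w}=[[v,D],w]$.

The bundle $C$ generates $\End S$ as an algebra. Indeed, it contains vectors, covectors and odd endomorphisms of $\cH$, and an even endomorphism $A$ equals $[\iota_X,\alpha A]$ when $\alpha(X)=1$.

\begin{definition}
The \emph{Clifford--Courant algebroid} of $(E,H)$ is $(C,\Cour{\cdot,\cdot})$. An \emph{isomorphism} $\cT\colon C\to\hat C$ is a bundle isomorphism over the identity of $M$ which preserves the brackets and extends to an isomorphism of algebra bundles $\End S\to\End\hat S$.
\end{definition}

For odd transgressive fibrations $\End\cH$ is the Clifford algebra of $\IP{\Psi}^*\oplus\IP{\Psi}$, and $C$ is the algebroid of \cite[Definition 3.9]{Cav25}. The requirement that $\cT$ extend is the analogue of preserving the pairing of a Courant algebroid, which amounts to extending to Clifford algebras.

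\begin{lemma}\label{lem:inner}
The isomorphisms $C\to\hat C$ are exactly the maps $v\mapsto\phi v\phi^{-1}$, where $\phi\colon\cM[j]\to\hat\cM\otimes\ell$ is an isomorphism of modules, $j\in\Z_2$ and $\ell$ is a flat real line bundle.
\end{lemma}
\begin{proof}
Conjugation by such a $\phi$ preserves parity, fixes multiplication by forms and takes $D$ to $\hat D$. So it is an isomorphism of algebroids.

Conversely, let $\cT$ be an isomorphism. For a function $g$ we have
\[\Cour{gv,w}=g\Cour{v,w}+[dg\cdot v,w].\]
Apply $\cT$ and put $u=\cT(dg)-dg$. We find that $u\hat v$ commutes with $\hat C$, and so is a scalar, for every $\hat v\in\hat C$. If $\hat v$ is a vector or a covector it is not invertible, and the scalar must vanish. Therefore $u(\iota_X\alpha+\alpha\iota_X)=0$ for all vectors $X$ and covectors $\alpha$, and $u=0$. Thus $\cT$ fixes multiplication by forms.

By the Skolem--Noether theorem, the maps $S_x\to\hat S_x$ that intertwine $\cT$ form a line bundle $\ell^*$. So $\cT$ is conjugation by a bundle isomorphism $\phi\colon S\to\hat S\otimes\ell$, which commutes with multiplication by forms. It is even or odd, because $\cT$ preserves parity and the intertwiner is unique up to scale.

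Choose a connection on $\ell$ and use it to extend $\hat D$ to $\hat S\otimes\ell$. Locally this adds a scalar one-form to $\hat D$, which does not affect the derived bracket. The operator $\beta=\phi D\phi^{-1}-\hat D$ is linear, has positive basic degree, and satisfies $[[\hat v,\beta],\hat w]=0$ for all $\hat v,\hat w\in\hat C$. Hence $[\iota_X,\beta]$ is a scalar function for every $X$, and $\beta$ is a scalar one-form. Absorbing it into the connection gives $\phi D\phi^{-1}=\hat D$. Since $D^2=0$, the new connection is flat.
\end{proof}

\subsection{Isomorphism of Clifford--Courant algebroids and its converse}

By Lemma \ref{lem:inner}, an isomorphism $\cT$ induces an algebra isomorphism $\cT_x\colon\End\cH_x\to\End\hat\cH_x$, namely conjugation by $\phi_0(x)$. The algebra $H^\bullet(Z)$ acts faithfully on $\cH_x$ by multiplication, so we regard it as a subalgebra of $\End\cH_x$, and similarly for $\hat Z$.

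\begin{definition}
The isomorphism $\cT$ is \emph{transverse} if, at some point $x$, the map
\[H^\bullet(\hat Z)\otimes H^\bullet(Z)\to\End\hat\cH_x,\qquad\hat a\otimes a\mapsto\hat a\circ\cT_x(a)\]
is bijective.
\end{definition}

For instance, suppose that the fibrations are odd transgressive and that $\cT_x$ is induced by an isometry $\IP{\Psi}^*\oplus\IP{\Psi}\to\IP{\hat\Psi}^*\oplus\IP{\hat\Psi}$. Then transversality says that the image of $\IP{\Psi}$ is complementary to $\IP{\hat\Psi}$.

\begin{theorem}\label{theo:iso2}
Every T-duality kernel $F$ induces a transverse isomorphism of Clifford--Courant algebroids $\cT_F\colon C\to\hat C$, determined by
\[\Phi(e^F)(v\cdot\varphi)=\cT_F(v)\cdot\Phi(e^F)(\varphi).\]
Conversely, every transverse isomorphism is of this form. Hence $(E,H)$ is T-dual to $(\hat E,\hat H)$ if and only if there is a transverse isomorphism $C\to\hat C$.
\end{theorem}
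\begin{proof}
Put $\phi=\Phi(e^F)$. By Theorem \ref{theo:iso1} and Lemma \ref{lem:inner}, $\cT_F$ is an isomorphism. In terms of \eqref{eq:fibre}, the map $\hat a\circ\phi_0(x)\circ a$ has kernel $e^f\hat a\,a$. Since $e^f$ is a unit of $H^\bullet(Z\times\hat Z)$, the assignment $\hat a\otimes a\mapsto\hat a\circ\phi_0(x)\circ a$ is a bijection onto $\Hom(\cH_x,\hat\cH_x)$. So $\cT_F$ is transverse.

Now let $\cT$ be transverse, and take $\phi\colon\cM[j]\to\hat\cM\otimes\ell$ as in Lemma \ref{lem:inner}. Let $\omega$ and $\hat\omega$ be top degree forms of integral one on $Z$ and $\hat Z$. Transversality gives $\hat\omega\circ\phi_0(x)\circ\omega\neq0$. Multiplication by $\omega$ has image $\R[\omega]\subset\cH_x$, so
\begin{equation}\label{eq:rank}
\hat\omega\cdot\phi_0(x)[\omega]\neq0.
\end{equation}
As $\hat\omega$ annihilates odd classes, $\phi_0(x)[\omega]$ is even. Hence $j\equiv r$ modulo two, and Lemma \ref{lem:kernels} gives $\phi=\Phi(K)$, with $K$ an even $d^{\hat H-H}$-closed form with values in $\ell$.

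The degree zero component of $K$ is parallel. Since the fibres are connected, it is the pull-back of a parallel section $\kappa$ of $\ell$. The left-hand side of \eqref{eq:rank} equals $\kappa(x)[\hat\omega]$, so $\kappa$ trivializes $\ell$ as a flat bundle. In this trivialization $K$ has degree zero component $1$. Then $F=\log K$ is a T-duality kernel and $\cT=\cT_F$.
\end{proof}

\section{Transgressive fibrations}

\subsection{The nondegeneracy condition}

Let $E$ and $\hat E$ be odd transgressive, with generators $\psi_i$ and $\hat\psi_j$. Let $\del_i$ and $\hat\del_j$ be the odd linear derivations of $\Omega_{\Psi\cup\hat\Psi}$ dual to the generators. They anticommute with $d$. The \emph{matrix} of an element of $\wedge\IP{\Psi\cup\hat\Psi}$ is the matrix of coefficients of the monomials $\psi_i\hat\psi_j$.

In \cite[Corollary 3.5]{Cav25} an invertible matrix is shown to give T-duality when $F_0$ has no other mixed terms. We remove that restriction and show that the condition is also necessary.

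\begin{theorem}\label{theo:matrix}
Two odd transgressive pairs are T-dual if and only if there is an even $F\in\Omega_{\Psi\cup\hat\Psi}$ such that $dF=p^*H-\hat p^*\hat H$ and the matrix of $F_0(x)$ is square and invertible.
\end{theorem}

Such an $F$ need not itself be a T-duality kernel, as the last remark shows. We need one fact about exterior algebras.

\begin{lemma}\label{lem:nonacyclic}
Let $\Lambda$ be a finitely generated exterior algebra and let $g\in\Lambda$ be odd with no linear term. Then the complex $(\Lambda,g\wedge)$ has nonzero cohomology.
\end{lemma}
\begin{proof}
We use induction on the number of generators, the case $\Lambda=\R$ being clear. Write $\Lambda=\Lambda'\oplus\psi_1\Lambda'$ and $g=g'+\psi_1b$. The connecting map of the sequence $0\to\psi_1\Lambda'\to\Lambda\to\Lambda'\to0$ is multiplication by $b$ on the nonzero space $H^\bullet(\Lambda',g'\wedge)$. It is nilpotent, hence not bijective.
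\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:matrix}]
Both conditions require an even $F\in\Omega_{\Psi\cup\hat\Psi}$ with $dF=H-\hat H$. Fix one and put $f=F_0(x)$. Let $\Lambda=\wedge\IP{\Psi}$, $\hat\Lambda=\wedge\IP{\hat\Psi}$ and $n=|\Psi|$. Let $V=\IP{\Psi}^*$, $\hat V=\IP{\hat\Psi}^*$ and $U=V\oplus\hat V$. For $w\in U$ write $w=v+\hat v$, and let $\del_w$ be the corresponding derivation of $\wedge U^*$.

\medskip\noindent\emph{Step 1: the freedom in $f$.}
Let $\Sigma\subset\wedge U^*$ be the set of restrictions to $Z\times\hat Z$ of closed elements of $\Omega_{\Psi\cup\hat\Psi}$. It is a subalgebra stable under all $\del_w$. As in the classical theory of the Samelson subspace, this forces $\Sigma=\wedge P$ with $P=\Sigma\cap U^*$.

To see this, extend a basis of $P$ by further generators $\xi_l$. If $\Sigma\neq\wedge P$, then $\Sigma$ has a nonzero element all of whose monomials involve some $\xi_l$. Take one of its longest monomials, and differentiate the element in all the variables of that monomial except one $\xi_l$. After subtracting a constant we obtain a linear element of $\Sigma$ outside $P$, a contradiction.

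Thus $\Sigma$ is the common kernel of the $\del_w$ with $w\in W$, where $W\subset U$ is the annihilator of $P$. The other choices of $F$ replace $f$ by the elements of $f+\Sigma^{ev}$. So we must prove that the following are equivalent:
\begin{itemize}
\item[$(a_f)$] $e^{f+s}$ is nondegenerate for some $s\in\Sigma^{ev}$;
\item[$(b_f)$] $f+s$ has an invertible matrix for some $s\in\Sigma^{ev}$.
\end{itemize}

\medskip\noindent\emph{Step 2: intertwiners.}
Each $\del_i\hat\del_jF$ is closed, so $\del_i\hat\del_j\del_wf=0$ for $w\in W$. Hence
\[\del_wf=h_w-\hat h_w\qquad(w\in W)\]
for unique odd elements $h_w\in\Lambda$ and $\hat h_w\in\hat\Lambda$. Define operators $\gamma_w=\del_v+h_w$ on $\Lambda$ and $\hat\gamma_w=\del_{\hat v}+\hat h_w$ on $\hat\Lambda$. The identity $[\del_w,\del_{w'}]f=0$ equates an element of $\Lambda$ with one of $\hat\Lambda$, so both are constant:
\begin{equation}\label{eq:clifford}
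[\gamma_w,\gamma_{w'}]=\del_vh_{w'}+\del_{v'}h_w=[\hat\gamma_w,\hat\gamma_{w'}]\in\R.
\end{equation}

The maps $\Lambda\to\hat\Lambda$ of parity $n$ are the transforms $\tau_k$ with $k\in\wedge^{ev}U^*$. Integration by parts gives $\del_{\hat v}\tau_k-\tau_k\del_v=\tau_{\del_wk}$ for every $w\in U$. Therefore
\[\hat\gamma_w\tau_k-\tau_k\gamma_w=\tau_{\del_wk-(\del_wf)k}\qquad(w\in W),\]
and $\tau_k$ intertwines $\gamma$ and $\hat\gamma$ exactly when $k\in e^f\Sigma^{ev}$. We may add a small multiple of $e^f$ to $k$ and take a logarithm, as in Theorem \ref{theo:converse}. So $(a_f)$ holds if and only if there is an invertible intertwiner of parity $n$.

\medskip\noindent\emph{Step 3: reduction to quadratic $f$.}
Let $f_2$ be the quadratic part of $f$. Step 2 applies to $f_2$ with the operators $\gamma^1_w=\del_v+h^1_w$ and $\hat\gamma^1_w=\del_{\hat v}+\hat h^1_w$, where $h_w=h_w^1+h_w^+$ is the splitting into linear and higher terms. Clearly $(b_f)\Leftrightarrow(b_{f_2})$. We claim that also $(a_f)\Leftrightarrow(a_{f_2})$.

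First, either condition implies that $w\mapsto\gamma_w^1$ and $w\mapsto\hat\gamma^1_w$ are injective on $W$. Suppose that $\gamma^1_w=0$ with $w\neq0$. Then $v=0$ and $\hat v\neq0$, so there is $y\in\hat V^*$ with $[\hat\gamma_w,y]=[\hat\gamma^1_w,y]=1$. An invertible intertwiner would make $\gamma_w=h_w^+$, respectively $\gamma_w^1=0$, acyclic. This contradicts Lemma \ref{lem:nonacyclic}. The same argument applies to $\hat\gamma^1$.

Next, given this injectivity, we show that $\gamma$ is conjugate to $\gamma^1$ by an even operator. On $W\cap\hat V$ the map $w\mapsto h_w^1$ is injective. So there is an algebra automorphism $\sigma$ of $\Lambda$ which sends $h_w^1$ to $h_w$ for $w\in W\cap\hat V$ and fixes a complementary space of generators. For such $w$, equation \eqref{eq:clifford} gives $\del_{v'}h_w^+=0$ for all $w'\in W$. Hence $\sigma$ commutes with all these $\del_{v'}$. Conjugating by $\sigma^{-1}$, which does not change the linear terms, we may assume that $h_w^+=0$ on $W\cap\hat V$.

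Now $h_w^+$ depends only on $v$, and $\del_vh^+_{w'}+\del_{v'}h_w^+=0$ by \eqref{eq:clifford}. By exactness of the Koszul complex there is an even $b\in\Lambda$ with $h_w^+=\del_vb$ for all $w\in W$. Then $e^b\gamma_we^{-b}=\gamma_w^1$. The same applies to $\hat\gamma$, and the claim follows from Step 2.

\medskip\noindent\emph{Step 4: quadratic $f$.}
The exponential of a quadratic element is nondegenerate if and only if its matrix is invertible. Taking the quadratic part of $s$ gives $(b_f)\Rightarrow(a_f)$.

Assume $(a_f)$, and let $\tau'$ be an invertible intertwiner of parity $n$. Then $|\hat\Psi|=n$. By \eqref{eq:clifford} and Step 3, $\gamma_w\mapsto\hat\gamma_w$ is an isometry between subspaces of $V\oplus V^*$ and $\hat V\oplus\hat V^*$. By Witt's theorem it extends to an isometry $\rho$ of the whole spaces. Their Clifford algebras are $\End\Lambda$ and $\End\hat\Lambda$, so $\rho$ is conjugation by an even or odd isomorphism $\tau\colon\Lambda\to\hat\Lambda$.

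We can arrange that $\tau$ has parity $n$. Suppose it does not, and let $\epsilon$ be the parity operator of $\Lambda$. Then $\tau^{-1}\tau'\epsilon$ is an odd unit anticommuting with all $\gamma_w$, so it lies in the subalgebra generated by $\gamma(W)^\perp\subset V\oplus V^*$. An exterior algebra has no odd units, so $\gamma(W)^\perp$ contains a nonisotropic vector $y$. Replace $\tau$ by $\tau y\epsilon$, and $\rho$ accordingly.

Now $\tau=\tau_k$ with $k\in e^f\Sigma^{ev}$. Whenever $\rho(\del_v+\lambda)=\del_{\hat v}+\hat\lambda$, we have $(\del_{v+\hat v}+\hat\lambda-\lambda)k=0$. So $k$ has a $2n$-dimensional annihilator in $U\oplus U^*$, that is, it is a pure spinor. The same is then true of $e^{-f}k$. By the normal form of even pure spinors \cite{Che54},
\[e^{-f}k=c\,e^s\theta_1\cdots\theta_{2m}\qquad\text{with } c\in\R,\quad s\in\wedge^2U^*,\quad\theta_i\in U^*.\]
Applying the algebra map induced by a projection $U^*\to P$, we may take $s\in\wedge^2P$ and $\theta_i\in P$. Put $s_t=s+t\sum_i\theta_{2i-1}\theta_{2i}$. Then $k=c\lim_{t\to\infty}t^{-m}e^{f+s_t}$. Hence $e^{f+s_t}$ is nondegenerate for large $t$, which proves $(b_f)$.
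\end{proof}

\begin{remark}
The proof uses only the algebras $\Omega_\Psi$ and $\Omega_{\hat\Psi}$, with integration understood as taking the top coefficient. It therefore applies to formal odd generators whose differentials are closed even forms on the base with no component of degree zero. In that setting an invertible matrix gives an isomorphism $(\Omega_\Psi,d^H)[n]\cong(\Omega_{\hat\Psi},d^{\hat H})$, by Lemma \ref{lem:rigid}.
\end{remark}

\subsection{Existence of T-duals}

In this subsection $M$ has the homotopy type of a finite complex and $E\to M$ is any transgressive fibration. We regard $E\times_ME$ as a bundle over its first factor, and mark with a prime the forms pulled back from the second factor.

If $\psi$ has positive degree and $d\psi$ is basic, then $\psi'-\psi$ is closed and restricts to $\psi$ on the fibres. So there are closed homogeneous forms $e_\alpha$ on $E\times_ME$ which restrict to a basis of the cohomology of the fibre. By the Leray--Hirsch theorem,
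\[[H'-H]=\sum_\alpha[a_\alpha][e_\alpha]\]
for unique classes $[a_\alpha]\in H^\bullet(E)$. We call them the \emph{contractions} of $H$. The ideal they generate does not depend on the $e_\alpha$. If $E$ is odd transgressive we take the $e_\alpha$ to be the monomials $\theta^I$ in $\theta_i=\psi_i'-\psi_i$. By Taylor's formula the contractions are then, up to sign, the iterated derivatives $[\del_IH]$ with $I\neq\emptyset$.

\begin{definition}
The \emph{annihilator} of a module over a manifold $N$ is the ideal of classes $[a]\in H^\bullet(N)$ such that multiplication by $a$ is null-homotopic. We write $\Ann(E,H)\subset H^\bullet(E)$ for the annihilator of $\pi^*\cM(E,H)$.
\end{definition}

The annihilator is unchanged by homotopy equivalences and by passing to a finite sum of shifted copies of a module. It is also unchanged when a closed odd form on $N$ is added to the differential, since such a form graded commutes with linear maps. For a unital graded commutative differential algebra $\cK$ over $\Omega(N)$, it is the kernel of $H^\bullet(N)\to H^\bullet(\cK)$.

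\begin{theorem}\label{theo:existence}
For a pair $(E,H)$ with $E$ transgressive, the following are equivalent.
\begin{enumerate}
\item For some $m\geq0$, the pair $(E\times T^m,H)$ has a T-dual.
\item The ideal $\Ann(E,H)$ is spanned by homogeneous rational classes and contains the contractions of $H$.
\end{enumerate}
If $E$ is odd transgressive, let $\cK=\Omega(E)[\eta_1,\dots,\eta_n]$, with odd generators and $d\eta_i=\del_iH$, and let $J$ be the kernel of $H^\bullet(E)\to H^\bullet(\cK)$. Then these conditions are also equivalent to:
\begin{enumerate}
\item[3.] The ideal $J$ is spanned by homogeneous rational classes and contains $[\del_IH]$ for all $I\neq\emptyset$.
\end{enumerate}
\end{theorem}

The dual will be built from sphere bundles which kill the even contractions. The next lemma shows that the odd ones then disappear as well.

\begin{lemma}\label{lem:trace}
Let $P\to N$ be a fibre bundle with closed homogeneous forms $e_\alpha$ restricting to a basis of the cohomology of the fibre. Let $G=\sum a_\alpha e_\alpha$ be odd, with the $a_\alpha$ closed forms on $N$. Suppose that every $[a_\alpha]$ lies in the annihilator of $(\Omega(P),d^G)$ and that the even $a_\alpha$ are exact. Then all the $a_\alpha$ are exact.
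\end{lemma}
\begin{proof}
Changing the $a_\alpha$ by exact forms conjugates $d^G$ by an exponential, so we may discard all their exact homogeneous components. Suppose that some component remains. Let $j$ be the lowest degree that occurs, and let $a$ be one of the $a_\alpha$ with a nonzero component in that degree. Since $a$ is odd, $a=[d^G,s]$ for an even linear operator $s$.

By Example \ref{ex:models}, the inclusion $i\colon\Omega(N)\otimes\IP{e_\alpha}\to\Omega(P)$ has a linear left inverse $q$ commuting with $d$. We obtain an identity between matrices of forms on $N$:
\[a\,\Id=d(qsi)+\sum_\alpha a_\alpha\,q[e_\alpha,s]i.\]
Being linear, $s$ restricts to each fibre. There it commutes with $d$, because $a$ and $G$ restrict to zero. So the degree zero part of $q[e_\alpha,s]i$ is, at each point, an ordinary commutator of two endomorphisms of the cohomology of the fibre. Taking the ordinary trace of the identity in degree $j$ shows that the degree $j$ component of $a$ is exact, a contradiction.
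\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:existence}]
(1)$\Rightarrow$(2). Let $(\hat E,\hat H)$ be a T-dual of $(E\times T^m,H)$ and put $Y=E\times_M\hat E$. Restricting the kernel to a point of $T^m$ shows that $H$ and $\hat H$ are cohomologous on $Y$. Pull the duality back along $\pi$. By Theorem \ref{theo:iso1}, the module $(\Omega(Y),d^H)$ over $E$ is homotopy equivalent to a sum of shifted copies of $\pi^*\cM$. Therefore
\begin{equation}\label{eq:ann}
\Ann(E,H)=\ker\big(H^\bullet(E)\to H^\bullet(E\times_M\hat E)\big),
\end{equation}
and this is spanned by homogeneous rational classes. On $Y\times_ME$ both $H$ and $H'$ are cohomologous to $\hat H$, so $H'-H$ is exact. By Leray--Hirsch, the contractions vanish on $Y$.

\medskip
(2)$\Rightarrow$(1). Choose closed homogeneous forms $z_1,\dots,z_k$ whose classes are rational and span the even part of $\Ann(E,H)$. They can be taken of positive degree, since a nonzero finite model is not contractible. Adding the zero two-form if necessary, we may assume $k\geq1$.

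On a finite complex, every rational class of degree $2j>0$ has a nonzero multiple which is the Euler class of an oriented vector bundle of rank $2j$ \cite{BK03}. So there is a fibre product $Y\to E$ of $k$ odd sphere bundles with generators $\zeta_l$ satisfying $d\zeta_l=z_l$. By Ehresmann's theorem $Y\to M$ is a fibre bundle. We show that $(E\times T^k,H)$ is T-dual to $(Y,H)$, by checking condition (2) of Theorem \ref{theo:converse}.

Consider first the bundle $Y\times_ME\to Y$ with flux $H'$. Its finite model is the pull-back of $\pi^*\cM$, so the contractions of $H$ lie in its annihilator. This remains true after subtracting the basic form $H$ from the flux. The even contractions are exact on $Y$. By Lemma \ref{lem:trace}, $H'-H$ is exact on $Y\times_ME$.

Next let $L_j=(\Omega(E)[\zeta_1,\dots,\zeta_j],d^H)$. We claim that $L_j\simeq\cM\otimes\wedge\R^j$ as modules over $M$. For $j=0$ this is Lemma \ref{lem:model}. Suppose that $u\colon\cM\otimes\wedge\R^j\to L_j$ is a homotopy equivalence. Since $L_j$ is a module over $E$, the map $u$ factors through an $\Omega(E)$-linear chain map
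\[\pi^*\cM\otimes\wedge\R^j=\Omega(E)\otimes_{\Omega(M)}\cM\otimes\wedge\R^j\longrightarrow L_j.\]
Multiplication by $z_{j+1}$ is null-homotopic on the domain of this map. Hence $z_{j+1}u$ is null-homotopic over $M$, and so is multiplication by $z_{j+1}$ on $L_j$. As $L_{j+1}$ is the mapping cone of that multiplication, $L_{j+1}\cong L_j\oplus L_j[1]$ over $M$. This proves the claim.

By Example \ref{ex:models}, applied over the base $E$, we conclude that
\[(\Omega(Y),d^H)\simeq L_k\simeq\cM\otimes\wedge\R^k\simeq(\Omega(E\times T^k),d^H).\]
Since $k\geq1$, the module $\cM\otimes\wedge\R^k$ is isomorphic to its own shift. So Theorem \ref{theo:converse} applies.

\medskip
(3)$\Rightarrow$(2). The ideal $\Ann(E,H)$ is the annihilator of the finite model
\[\cN=(\Omega(E)[\theta_1,\dots,\theta_n],d^G),\qquad G=H'-H=\sum_{I\neq\emptyset}\pm\theta^I\del_IH.\]
Suppose only that all $[\del_IH]$ lie in $J$. Choose $\varphi_I\in\cK$ with $d\varphi_I=\del_IH$ and $\varphi_{\{i\}}=\eta_i$. With suitable signs, $F=\sum\pm\theta^I\varphi_I$ satisfies $dF=G$, and its matrix is $-\Id$. Theorem \ref{theo:matrix} and the remark after it give $\cN[n]\cong\cK$. Hence $\Ann(E,H)=J$, and (3) implies (2).

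\medskip
(2)$\Rightarrow$(3). By the previous paragraph it suffices to show that all $[\del_IH]$ lie in $J$. Since (2) implies (1), equation \eqref{eq:ann} holds. The fibres of $\hat E$ are connected, so $\Ann(E,H)$ vanishes in degrees zero and one. We may therefore replace $G$ by $\sum a_I\theta^I$, where $a_I\in\Omega^{\geq2}(E)$ represents $\pm[\del_IH]$, and take $d\eta_i=a_{\{i\}}$. This changes neither $\cN$ nor $\cK$, up to isomorphism.

Put $\Lambda=\wedge\IP{\theta_1,\dots,\theta_n}$. By (2) there are $s_I\in\Omega(E)\otimes\End\Lambda$ with
\begin{equation}\label{eq:null}
a_I\,\Id=ds_I+[G,s_I].
\end{equation}
In degree one this says that the degree zero part of $s_I$ is constant. So \eqref{eq:null} holds over the subalgebra
\[A=(\R\oplus\Omega^{>0}(E))[\eta_1,\dots,\eta_n]\subset\cK,\]
which has a nilpotent ideal $\mathfrak m$ with $A/\mathfrak m=\R$. Replacing the $a_I$ by cohomologous elements of $A$ conjugates $d^G$, and so preserves the solvability of \eqref{eq:null} over $A$. In particular we can arrange that $a_{\{i\}}=0$ for all $i$.

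Suppose that some $a_I$ is not exact in $A$. Let $j$ be the largest integer such that all the $a_I$ can be chosen in $\mathfrak m^j$, and choose them so. Then some $a_L$ lies outside $\mathfrak m^{j+1}+dA$. Take a linear functional $\lambda$ on $A$ with $\lambda(a_L)=1$ which vanishes on $\mathfrak m^{j+1}+dA$ and on elements of parity opposite to that of $a_L$. Applying $\lambda$ to \eqref{eq:null} for $I=L$ gives
\[\Id=[g,s],\qquad g=\sum_{|I|\geq2}\lambda(a_I)\theta^I,\]
where $s\in\End\Lambda$ is the reduction of $s_L$ modulo $\mathfrak m$. If $a_L$ is odd, then $g$ and $s$ are even, and taking traces gives a contradiction. If $a_L$ is even, then $g$ is odd and $(\Lambda,g\wedge)$ is acyclic, contradicting Lemma \ref{lem:nonacyclic}. So all the $a_I$ are exact in $\cK$.
\end{proof}

For torus bundles the criterion is especially simple. It extends to all odd degrees the familiar condition on three-form fluxes \cite{BHM04,BRS06}.

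\begin{corollary}\label{cor:torus}
Let $(E,H)$ be a pair in which $E$ is a principal torus bundle and $H$ is an invariant form of a single degree representing a rational class. Then $(E\times T^m,H)$ has a T-dual for some $m$ if and only if $\iota_X\iota_{X'}H$ is exact on $E$ for all infinitesimal generators $X$ and $X'$ of the action.
\end{corollary}
\begin{proof}
Take the $\psi_i$ to be the components of a connection in an integral basis. The $\del_i$ are then contractions with the corresponding generators, and they preserve rational classes. So $J$ is the kernel of pull-back to a fibre product of sphere bundles whose Euler classes are nonzero multiples of the $[\del_iH]$. It is therefore spanned by homogeneous rational classes, and it vanishes in degrees below $\deg H-1$. For $|I|\geq2$ it contains $[\del_IH]$ only if this class is zero. Finally, if all second derivatives of $H$ are exact then so are the higher ones, because the $\del_i$ anticommute with $d$.
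\end{proof}

\section{Examples}

The first example describes a class of bundles, transgressive or not, for which existence can be decided at once. The other two show that the statement of Theorem \ref{theo:existence} cannot be simplified in the obvious ways.

\subsection{Fibres with nonzero Euler characteristic}

\begin{example}
If $\chi(Z)\neq0$, then $(E,H)$ has a T-dual if and only if $[H]$ is pulled back from $M$. This covers flag bundles and bundles of surfaces of genus at least two.

One direction is the usual transfer argument. A T-dual has $\chi(\hat Z)=\pm\chi(Z)\neq0$. If $e$ is an Euler form of the vertical tangent bundle of $\hat E$, then
\[0=p_*[(H-\hat H)\wedge e]=\chi(\hat Z)[H]-\pi^*\hat\pi_*[\hat H\wedge e].\]
Conversely, if $[H]$ is pulled back from $M$, then $H'-H$ is exact on $E\times_ME$. Since $r$ is even, Theorem \ref{theo:converse} shows that $(E,H)$ is T-dual to itself.
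\end{example}

\subsection{A torus bundle whose T-duals are not transgressive}

\begin{example}
Let $N=S^3\times S^3\to M=S^2\times S^2$ be the product of two Hopf fibrations. Pull back $TS^6$ by a map $N\to S^6$ of degree one, and let $\hat E\to N$ be the unit sphere bundle. It has a global angular form $\zeta$ with $d\zeta=z$, where $0\neq[z]\in H^6(N)$. Consider the principal $T^3$-bundle
\[E=N\times S^1\to M,\qquad H=z\wedge\psi,\]
where $\psi$ is the angular form of the last circle. We claim that $(E,H)$ is T-dual over $M$ to $(\hat E,0)$, a bundle with fibre $T^2\times S^5$.

Over the base $N$ these pairs are T-dual, with kernel $\zeta\wedge\psi$. Hence $(\Omega(E),d^H)[1]\simeq(\Omega(\hat E),d)$ over $N$, and so also over $M$, where $r=3$ is odd. The two pull-backs of $[z]$ to $N\times_MN$ agree, because the coefficients of their difference lie in $H^4(N)\oplus H^5(N)=0$. Since $z$ is exact on $\hat E$, it follows that $p^*H$ is exact on $E\times_M\hat E$. Theorem \ref{theo:converse} now proves the claim.

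On the other hand, no $(E\times T^m,H)$ has a transgressive T-dual. The map $H^{>0}(M)\to H^\bullet(E)$ vanishes, so any transgressive fibration over $M$ satisfies the Leray--Hirsch condition after pull-back to $E$. For such a dual, \eqref{eq:ann} would give $\Ann(E,H)=0$. But this ideal must contain the nonzero contraction $[z]$.
\end{example}

\subsection{The torus factor is needed}

\begin{example}
Let $x_1,\dots,x_5$ be the standard closed one-forms on $M=T^5$. Let $E$ be the principal $T^2$-bundle over $M$ which is the nilmanifold with structure equations $d\psi_1=0$ and $d\psi_2=x_1x_2$. The five-form
\[H=\psi_1\psi_2\,x_1x_2x_3+\psi_2\,x_1x_3x_4x_5\]
is closed and rational, and $\del_2\del_1H=d(\psi_2x_3)$. By Corollary \ref{cor:torus}, some $(E\times T^m,H)$ has a T-dual. We show that $(E,H)$ itself has none.

The class $[\del_1H]=[\psi_2x_1x_2x_3]$ is not pulled back from $M$, since its integral over the second circle is nonzero. The class $[\del_2H]=[x_1x_3x_4x_5]$ is pulled back from $M$, and is nonzero by the Gysin sequence. In particular the two classes are linearly independent.

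Suppose that $(\hat E,\hat H)$ is a T-dual, so that $\dim H^\bullet(\hat Z)=4$, and put $Y=E\times_M\hat E$. Pulling back to $E$ and subtracting $H$ from both fluxes, we find that $(E\times_ME,\ \theta_1\del_1H+\theta_2\del_2H)$ is T-dual to $(Y,0)$ over $E$. Up to an exact form the kernel is
\[\varphi_0+\theta_1\varphi_1+\theta_2\varphi_2+\theta_1\theta_2\varphi_{12},\]
where the coefficients are forms on $Y$, with $d\varphi_i=-\del_iH$ for $i=1,2$ and with $\varphi_0$ and $\varphi_{12}$ closed. By nondegeneracy their restrictions generate the algebra $H^\bullet(\hat Z)$. So this algebra is generated by classes which extend to $Y$, together with two classes $u_1,u_2$ of degree three which transgress to $[\del_1H]$ and $[\del_2H]$.

It follows that $Y\to E$ has trivial monodromy and that $d_2=d_3=0$ in its Serre spectral sequence. The independence of the two transgressions gives $d_4(u_1u_2)\neq0$. Hence $1,u_1,u_2,u_1u_2$ is a basis of $H^\bullet(\hat Z)$. Since $\pi_1(E)\to\pi_1(M)$ is onto, $\hat E\to M$ also has trivial monodromy. The class $u_1$ has the lowest positive degree, so it already transgresses in $\hat E\to M$. By naturality $[\del_1H]$ is pulled back from $M$, a contradiction.
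\end{example}

\end{document}
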